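\documentclass[12pt]{article}
\usepackage{amsmath,latexsym,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\textit{Proof:}}{\ $\Box$}
\newcommand{\ITE}{\mathit{ITE}}
\newcommand{\true}{\mathbf{true}}
\newcommand{\false}{\mathbf{false}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}

\title{Maximal Diversity in One Step:\\
A Short Proof for the Logic of Positive Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic of positive equality with uninterpreted functions singles out
``p-function'' symbols, whose results are compared only in positive
equations. Bryant, German, and Velev proved that validity in this logic
can be decided using only ``maximally diverse'' interpretations, in which
these symbols produce no accidental equalities. Their proof removes such
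equalities one at a time.

We give a proof that removes them all at once. Each p-function returns the
formal expression made of its own name and its arguments. Every other symbol
evaluates such expressions and then behaves as before. Diversity holds by
definition, and one short induction shows that a counterexample remains a
counterexample.
\end{abstract}

\section{Introduction}

Burch and Dill \cite{BD} showed that the control logic of a pipelined
processor can be verified with the operations of its data path treated as
uninterpreted functions. Bryant, German, and Velev \cite{BGV} observed that
many terms in the resulting formulas are compared only in positive equations.
Their central theorem (Theorem~2 of \cite{BGV}) says that the function
applications producing these terms may be assumed to have distinct values,
except where functional consistency forces agreement. This theorem underlies
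their reductions to propositional logic. The method was later extended to
counter arithmetic \cite{BLS}, and to symbols of which only some applications
are positive \cite{LBGT}.

The proof in \cite{BGV} is the work closest to ours. It selects two terms that
violate diversity and adds one domain element to separate them. A simultaneous
induction on four assertions shows that this step preserves falsity, and a
further case analysis shows that the terms have really been separated. The
step can create new violations, so it is iterated, with a termination argument
based on refining partitions.

In this paper, we write down the final interpretation directly. Its domain
consists of the formal expressions built from the old domain by the p-function
symbols. No violation has to be selected or repaired, and the construction does
not depend on the formula.

The ingredients have earlier sources. Interpreting a function symbol as a term
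constructor goes back to Herbrand, and Damm \emph{et al.}\ \cite{DPR} use such
interpretations in hardware verification. Berezin \emph{et al.}\ \cite{BBCZ}
similarly represent the results of operations by references to symbolic terms.
That homomorphisms preserve positive formulas is classical; see Lyndon
\cite{Lyn}. From \cite{BGV} itself we take the idea of a map $\tau$ from the
enlarged domain back to the old one, through which the other symbols read their
arguments. Our contribution is to combine this map with a term algebra on the
p-function symbols alone. We know of no earlier proof of the theorem in this
form. The argument uses no result from any of these works.

Section~2 recalls the logic and states the theorem. Section~3 illustrates the
construction, gives the proof, and compares it with other arguments.

\section{Positive Equality with Uninterpreted Functions}

\subsection{Syntax and Semantics}

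The definitions are those of \cite{BGV}. There are three disjoint classes of
symbols: p-function symbols $f$, g-function symbols $g$, and predicate symbols
$q$. Each symbol has an order $k\ge 0$, its number of arguments. Variables are
symbols of order zero. Expressions are generated as follows:
\[
\begin{array}{lrcl}
\text{g-terms} & S & ::= & g(T,\dots,T) \mid \ITE(G,S,S)\\
\text{p-terms} & T & ::= & S \mid f(T,\dots,T) \mid \ITE(G,T,T)\\
\text{g-formulas} & G & ::= & \true \mid \false \mid \neg G \mid G\land G
   \mid G\lor G \mid S=S \mid q(T,\dots,T)\\
\text{p-formulas} & F & ::= & G \mid T=T \mid F\land F \mid F\lor F
\end{array}
\]

An \emph{interpretation} $I$ over a nonempty domain $\D$ assigns a map
$\D^k\to\D$ to each function symbol of order $k$, and a map
$\D^k\to\{\true,\false\}$ to each predicate symbol of order $k$. We write $I(s)$
for the map assigned to symbol $s$, and $I[E]$ for the value of expression $E$.
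The term $\ITE(G,T_1,T_2)$ has the value of $T_1$ when $G$ is true, and that of
$T_2$ otherwise. A formula is \emph{universally valid} when it is true under
every interpretation over every domain.

\subsection{Diverse Interpretations}

Let $\T(F)$ be the set of function application terms occurring in $F$,
including those of order zero. Interpretation $I$ is \emph{maximally diverse}
for $F$ when the following holds for every p-function application
$T=f(T_1,\dots,T_k)$ in $\T(F)$ and every $U\in\T(F)$:
\begin{quote}
If $I[T]=I[U]$, then $U$ has the form $f(U_1,\dots,U_k)$, and $I[T_i]=I[U_i]$
for $1\le i\le k$.
\end{quote}

\begin{theorem}[Bryant, German, and Velev]
\label{main}
For every p-formula $F$, universal validity of $F$ is equivalent to its truth
under each interpretation that is maximally diverse for $F$.
\end{theorem}

A universally valid formula is true under these interpretations in particular.
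For the converse, we turn an arbitrary counterexample into a maximally diverse
one.

\section{Interpreting P-Function Symbols as Constructors}

\subsection{Construction Example}

Let $x$, $y$, and $f$ be p-function symbols, let $g$ be a g-function symbol,
and consider the p-formula
\[
\neg\bigl(g(x)=g(y)\bigr)\;\lor\;
\bigl(f(g(x))=f(g(y))\;\land\;f(x)=f(y)\bigr).
\]
It is false under the interpretation $I$ over $\{0,1\}$ in which $x$ is $0$,
$y$ is $1$, $f$ is the identity, and $g$ is constantly $0$. This interpretation
is not maximally diverse since, for instance, $x$ and $f(x)$ agree. In the new
interpretation $I^*$, each p-function merely records its name and arguments:
\[
\begin{array}{|c|cccccccc|}
\hline
 & x & y & g(x) & g(y) & f(x) & f(y) & f(g(x)) & f(g(y))\\
\hline
I & 0 & 1 & 0 & 0 & 0 & 1 & 0 & 0\\
I^* & x\langle\rangle & y\langle\rangle & 0 & 0 &
f\langle x\langle\rangle\rangle & f\langle y\langle\rangle\rangle &
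f\langle 0\rangle & f\langle 0\rangle\\
\hline
\end{array}
\]
The formula is still false. The only two p-function applications that now agree
are $f(g(x))$ and $f(g(y))$, as functional consistency requires. Evaluating the
bottom row under $I$ gives back the row above it.

\subsection{Proof of Maximal Diversity Theorem}

Let $I$ be any interpretation over $\D$. Let $\D^*$ be the set of finite formal
expressions generated by two rules:
\begin{itemize}
\item Each element of $\D$ is in $\D^*$. We call it an \emph{atom}.
\item If $f$ is a p-function symbol of order $k\ge0$ and
$u_1,\dots,u_k\in\D^*$, then $f\langle u_1,\dots,u_k\rangle$ is in $\D^*$.
It is not an atom, and it determines $f$ and $u_1,\dots,u_k$.
\end{itemize}
Let $\tau\colon\D^*\to\D$ evaluate these expressions under $I$:
\[
\tau(d)=d\quad(d\in\D),\qquad
\tau(f\langle u_1,\dots,u_k\rangle)=I(f)(\tau(u_1),\dots,\tau(u_k)).
\]
We also let $\tau$ fix the two truth values. Define $I^*$ over $\D^*$ by
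\begin{equation}
\label{def}
I^*(s)(u_1,\dots,u_k)=
\begin{cases}
s\langle u_1,\dots,u_k\rangle, & s \text{ a p-function symbol},\\
I(s)(\tau(u_1),\dots,\tau(u_k)), & s \text{ any other symbol}.
\end{cases}
\end{equation}
Applying $\tau$ to either line gives, for every symbol $s$,
\begin{equation}
\label{hom}
\tau\bigl(I^*(s)(u_1,\dots,u_k)\bigr)=I(s)(\tau(u_1),\dots,\tau(u_k)).
\end{equation}
Under $I^*$, g-function applications evaluate to atoms. So do all g-terms,
since an $\ITE$ only selects one of its branches.

\begin{lemma}
\label{eval}
Every p-term or g-formula $E$ satisfies $\tau(I^*[E])=I[E]$. In particular,
each g-formula has the same truth value under $I^*$ and $I$.
\end{lemma}

\begin{proof}
We use induction on $E$.
\begin{enumerate}
\item For an application $s(T_1,\dots,T_k)$ with $k\ge0$, Equation~\ref{hom}
and the induction hypothesis give
$\tau(I^*[E])=I(s)(I[T_1],\dots,I[T_k])=I[E]$.
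\item For an equation $S_1=S_2$ between g-terms, each $I^*[S_i]$ is an atom, so
$I^*[S_i]=\tau(I^*[S_i])=I[S_i]$. The equation keeps its truth value.
\item For an $\ITE$, the condition keeps its truth value. Both interpretations
therefore select the same branch, to which the hypothesis applies.
\item Truth constants are unchanged, and a Boolean combination keeps its truth
value because its operands do.
\end{enumerate}
These cases cover all p-terms and g-formulas.
\end{proof}

\textit{Proof of Theorem~\ref{main}:}
Suppose that $F$ is false under $I$.

First, $I^*$ is maximally diverse for $F$. The value of a p-function application
$f(T_1,\dots,T_k)$ is $f\langle I^*[T_1],\dots,I^*[T_k]\rangle$. This is not an
atom, so it differs from the value of every g-function application. It equals
the value of another p-function application only if the symbols and the
argument values are the same.

Second, $F$ is false under $I^*$. It is built by $\land$ and $\lor$ from
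g-formulas and equations between p-terms. By Lemma~\ref{eval}, any of these
that is true under $I^*$ is true under $I$: for an equation, apply $\tau$ to both
sides. Since $\land$ and $\lor$ are monotone, truth of $F$ under $I^*$ would
imply its truth under $I$.\ $\Box$

\subsection{Discussion}

The proof is complete at this point. It also yields the additional information
given by the construction in \cite{BGV}. We showed that $I^*[F]\Rightarrow I[F]$
for an arbitrary $I$, which is Lemma~2 of that paper. Terms equal under $I^*$ are
equal under $I$, so $I^*$ refines $I$. Here a single $I^*$ serves for all
p-formulas simultaneously. Although $\D^*$ may be infinite, only finitely many of
its elements matter for a given formula.

\begin{corollary}
A p-formula $F$ that is not universally valid has a maximally diverse
counterexample with at most $\max(1,|\T(F)|)$ domain elements.
\end{corollary}

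\begin{proof}
Take the counterexample $I^*$ above, and let $\D_0=\{I^*[T]:T\in\T(F)\}$, or any
singleton in $\D^*$ if $\T(F)$ is empty. Restrict $I^*$ to arguments in $\D_0$,
replacing each function value outside $\D_0$ by a fixed element of $\D_0$. By
induction, every subexpression of $F$ keeps its value, since each application
occurring in $F$ has its arguments and any domain-valued result in $\D_0$.
Hence falsity and maximal diversity are both preserved.
\end{proof}

It is worth seeing why no iteration is needed. In the splitting step of
\cite{BGV}, every symbol reads its arguments through $\tau$, including the
p-function symbols. Separating $T$ from $U$ therefore leaves $f(T)$ and $f(U)$
equal, and this new violation calls for another step. In Equation~\ref{def}, the
p-function symbols retain their arguments intact. A distinction between
arguments thus passes automatically to the results, at every depth of nesting.

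One could also approach the theorem through congruence closure \cite{NO}, by
resolving the $\ITE$s according to a counterexample and closing its true
g-term equations under congruence. One must then analyze which terms the closure
merges, build an interpretation from its classes, and check that the predicates
and $\ITE$ conditions keep their values. Our construction needs no
transformation of the formula and no quotient. Equalities between g-terms are
simply inherited from $I$.

\section{Conclusions}

Maximal diversity follows from two facts. Formal expressions are equal only when
they are built in the same way, and evaluating them preserves equality.
Evaluation need not preserve inequality, but it does so on atoms. The syntax of
positive equality permits an equation under a negation, or in an $\ITE$
condition, only between g-terms, and the values of g-terms are atoms.

\end{document}
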